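\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\renewcommand{\AA}{\mathsf{A}}
\newcommand{\ol}{\overline}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\linedef}[1]{\textsf{#1}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
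\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Nongeometric K3 categories with K3 zeta functions]{Nongeometric K3 categories with the zeta function of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every finite field, we construct a smooth cubic fourfold whose K3
category has the zeta function of a quartic K3 surface over the same
field, but is not the derived category of a twisted K3 surface over any
extension. This confirms an expectation of Auel and Petok. A single
special cubic fourfold and a single quartic surface over $\Q$ can behave
this way at any given finite set of primes. They cannot do so at almost all
primes: over $\Q$, agreement of point counts at a density one set of
primes forces the K3 category to come from a twisted K3 surface over $\C$.
Over general number fields, this implication is false.
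\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\P^5$ be a smooth cubic fourfold over a field $k$. Its
\linedef{K3 category} is the component $\AA_X$ of Kuznetsov's
decomposition
\[
\Db(X)=\langle \AA_X,\OO,\OO(1),\OO(2)\rangle ,
\]
and has Serre functor $[2]$, see \cite{kuz,kuzCY}. We call $\AA_X$
\linedef{absolutely nongeometric} if there is no field extension
$\Omega/k$ with an $\Omega$-linear exact equivalence
$\AA_{X_\Omega}\cong\Db(S,\alpha)$, where $S$ is a K3 surface over $\Omega$
and $\alpha\in\mathrm{Br}(S)$. For $k=\F_q$, Auel and Petok~\cite{AP}
attach to $\AA_X$ the zeta function
\[
Z_{\AA_X}(t)=\frac{1}{(1-t)L_X(qt)(1-q^2t)},\qquad
L_X(t)=\det\bigl(1-t\,\mathrm{Frob}\mid H^4_{\pr}(\ol X,\Q_\ell(2))\bigr).
\]
The corresponding point counts are determined by
\[
|X(\F_{q^n})|=1+q^n|\AA_X(\F_{q^n})|+q^{2n}+q^{4n}.
\]
A Fourier--Mukai equivalence $\AA_X\cong\Db(S,\alpha)$ over $\F_q$ implies
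$Z_{\AA_X}=Z_S$.

Auel and Petok expect that the zeta function can fail to detect
nongeometricity. Their evidence \cite[Theorems~2 and~4.1]{AP} is a special
cubic fourfold over $\Q$, with no associated twisted K3 surface over $\C$,
whose reduction modulo $2$ passes the tests of Kedlaya and
Sutherland~\cite{KS} for the zeta function of a K3 surface. They leave
open whether this reduction is itself nongeometric, and whether any K3
surface has its zeta function \cite[Remark~4.5]{AP}. Passing the tests is
not enough: Auel and Shaikh~\cite{AS} have since excluded more than half
of the Kedlaya--Sutherland candidates over $\F_2$. We settle both
points, and prove the expectation over every finite field.

\begin{theoremintro}\label{thm:finite}
For every finite field $\F_q$, there exist a smooth cubic fourfold $X$ and
a smooth quartic surface $S$ over $\F_q$ such that
$Z_{\AA_X}=Z_S$ and $\AA_X$ is absolutely nongeometric.
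For $q=2$, one can take for $X$ the reduction of the cubic fourfold of
\cite[Theorem~4.1]{AP}.
\end{theoremintro}

The examples over prime fields lift to special cubic fourfolds over $\Q$.
This gives the following strengthening of \cite[Theorem~2]{AP}.

\begin{theoremintro}\label{thm:Q}
For every finite set $\Sigma$ of primes, there exist a special cubic
fourfold $X$ of discriminant $12$ and a smooth quartic surface $S$, both over
$\Q$, such that:
\begin{enumerate}
\item[(a)] at each $p\in\Sigma$, both have good reduction,
$Z_{\AA_{X_{\F_p}}}=Z_{S_{\F_p}}$, and $\AA_{X_{\F_p}}$ is absolutely
nongeometric;
\item[(b)] at every prime $p$ of good reduction for $X$, and for all $m,n\ge1$,
\[
0<|\AA_{X_{\F_p}}(\F_{p^n})|\le|\AA_{X_{\F_p}}(\F_{p^{mn}})|;
\]
\item[(c)] $\AA_X$ is absolutely nongeometric.
\end{enumerate}
\end{theoremintro}

One may then ask whether $\Sigma$ can contain almost all primes. The
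answer depends on the ground field.

\begin{theoremintro}\label{thm:global}
\leavevmode
\begin{enumerate}
\item[(a)] Let $k\subset\C$ be a number field whose only totally real
subfield is $\Q$, for example $k=\Q$. Let $X$ be a smooth cubic fourfold
and $S$ a K3 surface over $k$. Suppose that
$|\AA_{X_{\mathfrak p}}(\F_{\mathfrak p})|=|S_{\mathfrak p}(\F_{\mathfrak p})|$
for a density one set of primes $\mathfrak p$. Then
$\AA_{X_\C}\cong\Db(S',\alpha)$ for some complex twisted K3 surface $(S',\alpha)$.
\item[(b)] There exist a smooth cubic fourfold $X$ and a smooth quartic
surface $S$ over some number field such that
$Z_{\AA_{X_{\mathfrak p}}}=Z_{S_{\mathfrak p}}$ whenever both have good
reduction at $\mathfrak p$, while $\AA_X$ is absolutely nongeometric, as is
$\AA_{X_{\mathfrak p}}$ for a density one set of $\mathfrak p$.
\end{enumerate}
\end{theoremintro}

The method of producing K3 surfaces over finite fields by reducing complex
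ones with complex multiplication (CM) is due to Taelman. He~\cite{tael1}
and K.~Ito~\cite{kito} realize transcendental $L$-functions after a finite
extension of the base field, under a semistable reduction hypothesis and
in large characteristic, respectively. Taelman's description of ordinary
K3 surfaces~\cite{tael2} keeps the base field fixed. It is unconditional
in degree less than $p-4$, and Bragg and Yang~\cite{BY} prove the relevant
good reduction statement for $p\ge5$. We follow this method, but we also
need small primes, a nonordinary example, and cubic fourfolds. Our lattices
are built in the manner of Gross and McMullen~\cite{GM} and
Bayer-Fluckiger and Taelman~\cite{BT}. The key point is to put two
different quadratic forms on one CM Hodge structure, so that it belongs both
to a quartic surface and to a nongeometric cubic fourfold.

The obstruction to geometricity that we use is the absence of isotropic
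classes, as in Huybrechts~\cite{huy}. For Hodge-general special cubic
fourfolds over $\C$, Fay~\cite{fay} uses similitudes and Hasse invariants to obstruct
Hodge isomorphisms with K3 surfaces. Theorem~\ref{thm:global}(a) is an
arithmetic counterpart, in which the hypothesis on $k$ replaces generality.

Section~\ref{sec:obstruction} sets up the obstruction over an arbitrary
field. In Section~\ref{sec:lattices}, we write down a Weil polynomial for
each prime and attach two complex hypersurfaces to it. We reduce them
modulo $p$ in Section~\ref{sec:reduction}, proving
Theorem~\ref{thm:finite}. Sections~\ref{sec:lift} and~\ref{sec:global}
contain the proofs of Theorems~\ref{thm:Q} and~\ref{thm:global}. The only
machine computations used are those of \cite{AP}, for the cubic fourfold
over $\F_2$.

\section{An obstruction to geometricity}\label{sec:obstruction}

Let $X$ be a smooth cubic fourfold over $k$, with hyperplane class $h$.
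Consider codimension $2$ cycles on $X_{\ol k}$ with rational coefficients,
modulo numerical equivalence, and let $\Alg(X)$ be the orthogonal
complement of $h^2$. This quadratic space does not change under extension of
$k$. If $X$ has good reduction $X_0$, then specializing a basis embeds
$\Alg(X)$ isometrically in $\Alg(X_0)$. If $k$ is finite, then
$\dim\Alg(X)$ is at most the number of roots of $L_X$ that are roots of
unity, counted with multiplicity.

Modulo numerical equivalence, the Chern character of
$\cG\in\AA_{X_{\ol k}}$ is the sum of an element of $\Q[h]/(h^5)$ and an
element $b\in\Alg(X)$, and $hb=0$. The Todd class of $X$ is
$1+\frac32h+\frac54h^2+\frac34h^3+\frac13h^4$. By Riemann--Roch, the
conditions $\chi(\OO(i),\cG)=0$ for $i=0,1,2$ say that the first summand
lies in the span of
\[
\lambda_1=3-h-\tfrac12h^2+\tfrac16h^3+\tfrac18h^4,\qquad
\lambda_2=-3+2h-\tfrac13h^3,
\]
cf.\ \cite[\S2]{AT}. Riemann--Roch also gives, for $m,n\in\Q$,
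\begin{equation}\label{eq:euler}
\chi(\cG,\cG)=-2(m^2-mn+n^2)+b^2
\quad\text{if}\quad \mathrm{ch}(\cG)=m\lambda_1+n\lambda_2+b .
\end{equation}
Throughout the paper, $B$ denotes the lattice with Gram matrix
$\left(\begin{smallmatrix}4&2\\2&52\end{smallmatrix}\right)$. Its norms are
the numbers $4(y^2+yz+13z^2)$.

\begin{lemma}\label{lem:obstruction}
If $\Alg(X)$ embeds isometrically in $B_\Q$, then $\AA_X$ is absolutely
nongeometric and $X_{\ol k}$ contains no plane.
\end{lemma}

\begin{proof}
The forms $m^2-mn+n^2$ and $y^2+yz+13z^2$ are anisotropic modulo $2$. Their
values at nonzero rational vectors are therefore nonzero, of even $2$-adic
valuation. Hence \eqref{eq:euler} vanishes only when $\cG$ is numerically
trivial. On a twisted K3 surface, however, a nonzero twisted sheaf $\cG$ of
finite length has $\chi(\cG,\cG)=0$, and $\chi(\mathcal E,\cG)\ne0$ for a
nonzero locally free twisted sheaf $\mathcal E$. This proves the first
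claim. A plane $\Pi$ would give a class $3\Pi-h^2\in\Alg(X)$ of norm $24$,
which has odd valuation.
\end{proof}

Let $X_{\mathrm{AP}}$ be the reduction modulo $2$ of the cubic fourfold of
\cite[Theorem~4.1]{AP}. We take two facts from the proof of that theorem.
First, the fourfold over $\Q$ contains a cubic scroll $W$ and a Veronese surface
$V$, with
\[
h^2W=3,\quad W^2=7,\quad h^2V=4,\quad V^2=12,\quad WV=2.
\]
Second, $L_{X_{\mathrm{AP}}}(t)=(1-t)^2P_{\mathrm{AP}}(t)/2$ with
$P_{\mathrm{AP}}$ irreducible and not cyclotomic. Dividing the polynomial
displayed there by $(1-t)^2$, we find that $P_{\mathrm{AP}}$ has coefficients
\begin{equation}\label{eq:AP}
2,2,4,3,4,2,3,2,5,4,6,4,5,2,3,2,4,3,4,2,2 .
\end{equation}
The primitive classes $W-h^2$ and $3V+2W-6h^2$ have the Gram matrix of $B$.
So $\Alg(X_{\mathrm{AP}})\cong B_\Q$, and the K3 category of
$X_{\mathrm{AP}}$ is absolutely nongeometric.

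\section{Two hypersurfaces from one Weil polynomial}\label{sec:lattices}

\subsection{Weil polynomials}

\begin{prop}\label{prop:poly}
For every prime $p$, there is a primitive polynomial
$Q=px^{10}+2x^9+\dotsb\in\Z[x]$ such that:
\begin{enumerate}
\item $Q$ is irreducible and all its roots lie in $(-2,2)$;
\item $Q(2)=68$ and $Q(-2)=16$;
\item $Q\equiv x+x^2$ modulo the ideal $(2,x^3)$.
\end{enumerate}
Put $P(t)=t^{10}Q(t+t^{-1})$. For $p=2$, one can take $P=P_{\mathrm{AP}}$.
\end{prop}

\begin{proof}
For $p=2$, we read off (2) from \eqref{eq:AP}, and also
$Q\equiv x^7+x^5+x^4+x^2+x\pmod 2$. Property (1) follows from the Weil
conjectures and the irreducibility of $P_{\mathrm{AP}}$.

Let $p$ be odd. Define $u_j\in\Z[x]$ by
$u_j(t+t^{-1})=(t^j-t^{-j})/(t-t^{-1})$, and set
\[
Q=3u_{11}+2u_{10}+u_9+u_6+(p-3)(x^2-4)u_9 .
\]
This begins with $px^{10}+2x^9$, so it is primitive. Property (2) follows from
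$u_j(\pm2)=(\pm1)^{j-1}j$, and (3) follows from
\begin{equation}\label{eq:mod2}
Q\equiv u_{11}+u_9+u_6\equiv x\,(x^9+x^5+x^4+x+1)\pmod 2 .
\end{equation}

To locate the roots, put $C_r(t)=3t^5+2t^4+t^3+1+(r-3)t(t^2-1)^2$ for real
$r\ge3$. Then
\begin{equation}\label{eq:blaschke}
(t^2-1)P(t)=t^{17}C_p(t)-t^5C_p(t^{-1}).
\end{equation}
We claim that all roots of $C_r$ lie in the open unit disc. Write
$t=e^{i\theta}$ and $c=\cos\theta$. Since
$|3t^2+2t+1|^2=12c^2+16c+8\ge 8/3$, the claim for $r=3$ follows from
Rouch\'e's theorem. By continuity, it remains to show that no $C_r$
vanishes on the unit circle. We have $C_r(1)=7$, $C_r(-1)=-1$, and
\[
t^{-3}C_r(t)=\bigl(4c^3+6c^2-c-2-4(r-3)\sin^2\theta\bigr)
+i\,(3+6c-4c^2)\sin\theta .
\]
For $t\ne\pm1$, the imaginary part vanishes only at $c=(3-\sqrt{21})/4$.
There the real part is at most $22-5\sqrt{21}<0$, which proves the claim. The
ratio of the two terms on the right of \eqref{eq:blaschke} is thus a
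nonconstant Blaschke product, so $P$ has no root with $|t|<1$. As $P$ is
reciprocal and $P(\pm1)\ne0$, the roots of $Q$ lie in $(-2,2)$.

The factor of degree $9$ in \eqref{eq:mod2} is irreducible over $\F_2$, as
one checks by dividing by the irreducible polynomials of degree at most
$4$. If $Q$ were reducible, it would therefore have irreducible factors of degrees
$1$ and $9$ in $\Z[x]$, one of them monic. A monic linear factor would
have an even integer root in $(-2,2)$, but $Q(0)=10-4p\ne0$. By Kronecker's
theorem, a monic factor $R$ of degree $9$ would satisfy
$t^9R(t+t^{-1})=\Phi_m(t)$ with $m\in\{19,27,38,54\}$. Then $3$ or $19$
would divide $R(2)R(-2)$, contradicting (2).
\end{proof}

Fix $p$ and these polynomials. Let $\gamma$ be a root of $P$ and put
$\beta=\gamma+\gamma^{-1}$. Then $E=\Q(\gamma)$ is a CM field of degree
$20$ with real subfield $F=\Q(\beta)$, and $\gamma\ol\gamma=1$. Since $P$ is
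primitive and $P(0)=p$, its $p$-adic roots of positive valuation are the
roots of one Eisenstein factor. This gives a place $v\mid p$ of $E$ with
residue field $\F_p$ and uniformizer $\gamma$. We have $v\ne\ol v$, and
$\gamma$ is a unit at all other finite places. Let $\gamma^\flat$ be the
finite id\`ele of $E$ equal to $1$ at $v$ and $\ol v$, and to $\gamma$
elsewhere.

\subsection{Lattices}
Let $\kappa$ be the quadratic form on $(\Z/2)^2$ taking the value
$1\in\Q/2\Z$ on each nonzero element.

\begin{prop}\label{prop:lattice}
For each $e\in\{0,1\}$, there exist $\mu\in F^\times$ and a full
$\Z$-lattice $\Lambda_e\subset E$ such that, for the form
$\Tr_{E/\Q}(\mu a\ol b)$:
\begin{enumerate}
\item $\Lambda_e$ is even, of signature $(18,2)$;
\item its discriminant group is $\Z/17\times(\Z/2)^{2e}$, and for $e=1$ the
form on the $2$-part is $\kappa$;
\item $\gamma^\flat$ preserves $\Lambda_e\otimes\widehat\Z$ and acts trivially on
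the discriminant group.
\end{enumerate}
\end{prop}

\begin{proof}
We first choose $\mu_\ell\in(F\otimes\Q_\ell)^\times$ and a lattice
$\Lambda_{e,\ell}\subset E\otimes\Q_\ell$ for each prime $\ell$. Write
$Q=Q_\infty Q_0$ in $\Z_\ell[x]$, where $Q_0$ is monic and its roots are the
integral roots of $Q$. Then $Q_\infty$ is a nonzero constant modulo $\ell$.
For $\ell\ne p$ we have $Q_\infty=p$. For $\ell=p$, the polynomial $Q_\infty$
corresponds to the factor $E_v\times E_{\ol v}$. On this factor we take
$\mu_p=1$, and the product of $\OO_{E_v}$ with the inverse different of
$E_{\ol v}$. This lattice is even and unimodular, and $\gamma^\flat$ acts
on it trivially.

For a monic divisor $R$ of $Q_0$, put $\OO_R=\Z_\ell[x]/(R)$ and consider
\[
\Lambda(R)=\OO_R[t]/(t^2-xt+1),\qquad (a,b)=\Tr\bigl(a\ol b/R'(x)\bigr).
\]
This is a $\gamma$-stable lattice in a factor of $E\otimes\Q_\ell$. The trace
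dual of $\OO_R$ is $R'(x)^{-1}\OO_R$. Hence $\Lambda(R)$ is even, its dual is
$(t-t^{-1})^{-1}\Lambda(R)$, and its discriminant group has the same order as
$\Z_\ell/(R(2)R(-2))$.

For odd $\ell$ we use $\Lambda(Q_0)$. It is unimodular unless $\ell=17$. For
$\ell=17$, the element $t+1$ is a unit, so the discriminant group has order
$17$ and is killed by $t-1$.

For $\ell=2$, Hensel's lemma gives $Q=(x-x_0)\widetilde Q$, with
$x_0\in2\Z_2$ and $\widetilde Q\equiv1+x$ modulo $(2,x^2)$. Thus
$\widetilde Q(\pm2)=a\pm2b$ with $a$ and $b$ odd, and
$\widetilde Q(2)\widetilde Q(-2)\equiv5\pmod8$. Since
\[
(x_0^2-4)\,\widetilde Q(2)\widetilde Q(-2)=64\cdot17
\]
is a square in $\Q_2$, the factor $E_w=\Q_2[t]/(t^2-x_0t+1)$ is the
unramified quadratic extension of $\Q_2$. As $x_0$ is even, we have
$\gamma\equiv1\pmod{2\OO_{E_w}}$. On $E_w$ we take the lattice $\OO_{E_w}$
with the form $2^e\Tr(a\ol b)$. It is even and unimodular for $e=0$. For
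$e=1$, it has discriminant form $\kappa$, with trivial action of $\gamma$.
On the remaining factor we use the unimodular lattice
$\Lambda(Q_0/(x-x_0))$.

Choose $\mu_\infty$ negative at exactly one real place of $F$. For
$\ell\nmid2p$ we have $\mu_\ell=p/Q'(\beta)$, so these elements form an
id\`ele of $F$. By class field theory, $F^\times N_{E/F}(\mathbb A_E^\times)$
has index $2$ in $\mathbb A_F^\times$. We can move our id\`ele into this
subgroup by a change at $17$. Indeed, for $\ell=17$ the ideal $(x-2)$ has index
$17$ in $\OO_{Q_0}$. The corresponding local factor of $\OO_{Q_0}$ is
therefore a discrete valuation ring with uniformizer $\beta-2$, and
$E=F(\sqrt{\beta^2-4})$ is ramified there. Some unit of this factor is
not a local norm. Multiplying $\mu_{17}$ by it changes the class of the
id\`ele and preserves the properties of $\Lambda_{e,17}$ listed above.

We may thus write $\mu_\ell=\mu a_\ell\ol a_\ell$ for all $\ell\le\infty$, with
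$\mu\in F^\times$ and $(a_\ell)\in\mathbb A_E^\times$. The lattices
$a_\ell\Lambda_{e,\ell}$ equal $\OO_E\otimes\Z_\ell$ for almost all $\ell$.
They are the completions of the required lattice $\Lambda_e$.
\end{proof}

\subsection{Hypersurfaces with complex multiplication}\label{ss:periods}
Let $Y$ be a smooth complex quartic surface or cubic fourfold. We write
$H(Y)$ for its middle integral cohomology, twisted to have weight $0$, and
$T(Y)\subset H(Y)_\Q$ for the transcendental part. Let $L$ be the primitive
sublattice, with the sign of the form reversed for a quartic. Thus
\[
L\cong\langle4\rangle\oplus U^2\oplus E_8^2\quad\text{or}\quad
L\cong A_2\oplus U^2\oplus E_8^2 .
\]
Call a vector of $L$ \linedef{short} if its norm is $2$ or $4$ in the quartic
case, and $2$ or $6$ in the cubic case. Every point of the period domain
with no short Hodge class is the period of a smooth hypersurface. For
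cubics, this is due to Laza~\cite{laza} and Looijenga~\cite{loo}. For
quartics, it follows from the surjectivity of the period map and
Saint-Donat's criterion for very ampleness (see \cite{huyK3}). Indeed, an isotropic
class $f$ with $hf=1$ or $hf=2$ gives the short class $4f-h$ or $2f-h$.

Let $\varepsilon\colon E\to\C$ lie above the real place where $\mu$ is
negative. We use the same $\varepsilon$ for $e=0$ and $e=1$. Give $E$ the Hodge
structure of K3 type whose $(1,-1)$-part is the $\varepsilon$-eigenline. Its
Hodge classes form a proper $E$-subspace, so there are none, and its
endomorphism field is $E$.

\begin{prop}\label{prop:complex}
There exist a smooth complex quartic surface $Y_0$ and a smooth complex cubic
fourfold $Y_1$ such that:
\begin{enumerate}
\item $T(Y_e)\cong E$ as rational Hodge structures;
\item the lattice of Hodge classes in $L$ is $\langle68\rangle$ for $Y_0$, and $B$
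for $Y_1$;
\item $\gamma^\flat$, extended by the identity on Hodge classes, preserves
$H(Y_e)\otimes\widehat\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the gluing theory of \cite[\S1]{nik}. The signature of an even
lattice modulo $8$ is an additive invariant of its discriminant form. There
are two nondegenerate quadratic forms on $\Z/17$. They have signatures $0$
and $4$, and each is isomorphic to its negative, as is $\kappa$.

Let $N=\Z h\oplus\Z c$, with $h^2=4$, $hc=3$ and $c^2=-2$. Both $N$ and
$\Lambda_0(-1)$ have discriminant group $\Z/17$ and signature divisible by
$8$. So they glue to an even unimodular lattice of signature $(3,19)$. The
complement of $h$ in $N$ is generated by $3h-4c$, which has square $-68$.
There are no short Hodge classes, and we obtain $Y_0$.

The lattice $B$ has determinant $4\cdot3\cdot17$. The $2$-part of its
discriminant form is $\kappa$. The $3$-part is generated by $\frac13(1,-2)$,
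of norm $68/3\equiv2/3\pmod2$, so it is the discriminant form of $A_2$.
Comparing signatures shows that the $17$-parts for $B$ and $\Lambda_1$ agree.
Gluing $B$ and $\Lambda_1$ at $2$ and $17$ gives an even lattice of signature
$(20,2)$ with the discriminant form of $A_2$. This is $L$, by
\cite[Corollary~1.13.3]{nik}. All norms in $B$ are divisible by $4$, so we
obtain $Y_1$.

In both cases, (3) holds because $\gamma^\flat$ acts trivially on the discriminant
groups along which we glue, including that of $L$.
\end{proof}

\section{Reduction to the prime field}\label{sec:reduction}

\subsection{Complex multiplication and integral models}
We recall two results. The first is the main theorem of complex
multiplication. It is due to Rizov for K3 surfaces (see
\cite[Theorem~4.2]{val}); for cubic fourfolds, see \cite[\S5]{rito}. In both
cases it follows from the fact that the period map is defined over $\Q$. We
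embed $E$ in $\ol\Q\subset\C$ by $\varepsilon$, and we let id\`eles of $E$ act
trivially on Hodge classes.

\begin{theorem}\label{thm:CM}
The hypersurface $Y=Y_e$ is defined over $\ol\Q$. Let $s$ be a finite id\`ele of $E$,
and let $\sigma\in\Gal(\ol\Q/E)$ lift its image under the suitably normalized Artin
map. Then there is a Hodge isometry
$\eta\colon H(Y)_\Q\to H(Y^\sigma)_\Q$ such that
$\sigma_*=\eta\circ(s/\ol s)$ on cohomology with finite ad\`elic coefficients.
\end{theorem}

Let $\cM$ be the moduli stack over $\Z_{(p)}$ of smooth quartic surfaces, or
of smooth cubic fourfolds. It is a smooth separated Deligne--Mumford
stack~\cite{ben}. Its coarse space is affine, being the quotient of the
complement of the discriminant by a projective linear group.

The lattice $L$ is maximal even. Let $\cS$ be the flat normal model over
$\Z_{(p)}$ of the associated GSpin Shimura stack \cite[\S4.4]{AGHM}. It is
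obtained by normalizing the smooth model attached to a larger lattice that is
self-dual at $p$. It carries a Kuga--Satake abelian scheme and, for
$\ell\ne p$, a lisse sheaf of lattices $\mathbb L_\ell$ with fiber
$L\otimes\Z_\ell$. Every CM point of $\cS(\ol\Q_p)$ extends to $\ol\Z_p$, because
CM abelian varieties have potentially good reduction.

\begin{theorem}\label{thm:model}
Assume that $p$ is odd in the cubic case.
\begin{enumerate}
\item The special fiber $\cS_{\F_p}$ is irreducible.
\item On an \'etale cover $\cM'$ of $\cM$, the period map lifts to a quasi-finite
morphism $\cM'\to\cS$. The pullback of $\mathbb L_\ell$ is the primitive
cohomology.
\end{enumerate}
\end{theorem}

For (1), the special fiber is geometrically normal for every maximal lattice of
signature $(n,2)$ with $n\ge6$, including at $p=2$, by \cite[\S7.2]{HM}.
The generic fiber is geometrically connected \cite[\S4.1]{AGHM}, and hence so is
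the special fiber, by \cite[Corollary~4.1.11]{MPtor}. For (2), the period
map is \'etale over a stack that is finite over the smooth model of the larger
lattice. This is \cite[Proposition~5.2]{IIK} for quartics and all $p$, and
\cite[Theorem~5.14]{MP} for cubics and odd $p$. The map to the smooth model factors through the
normalization $\cS$ because $\cM'$ is normal.

\subsection{Good reduction and descent}

\begin{prop}\label{prop:reduction}
Let $Y=Y_0$, or let $p$ be odd and $Y=Y_1$. Embed $\ol\Q$ in $\ol\Q_p$ so as to
induce the place $v$. Then $Y$ extends to a smooth hypersurface over
$\ol\Z_p$. The special fiber has a model over $\F_p$ for which
\[
\det(1-t\,\mathrm{Frob})=(1-t)^2P(t)/p
\]
on $H^2(\Q_\ell(1))$ for the quartic, and on $H^4_{\pr}(\Q_\ell(2))$ for the cubic.
\end{prop}

\begin{proof}
\emph{Step 1: a lift of Frobenius.}
Let $s$ be the id\`ele equal to $\gamma$ at $v$ and to $1$ elsewhere. Then
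$\gamma=(s/\ol s)\gamma^\flat$. Choose $\sigma$ as in Theorem~\ref{thm:CM},
inside the decomposition group $\Gal(\ol\Q_p/E_v)$. Since $\gamma$ is a
uniformizer and $E_v$ has residue field $\F_p$, the element $\sigma$ induces
the $p$-power Frobenius of $\ol\F_p$ or its inverse.

The rational Hodge isometry $\eta\circ\gamma=\sigma_*\circ\gamma^\flat$ is integral by
Proposition~\ref{prop:complex}(3), and it preserves the class $h$, respectively $h^2$. By the
Torelli theorems \cite{huyK3,voi}, it is induced by a projective isomorphism
$\varphi\colon Y\to Y^\sigma$. This isomorphism is defined over $\ol\Q$, as there are only
finitely many such isomorphisms. Composing $\sigma$ with $\varphi^{-1}$ gives a
$\sigma$-semilinear automorphism $\psi$ of $Y$. For $\ell\ne p$, it acts on
$H(Y)\otimes\Z_\ell$ as $\gamma^{-1}$.

Choose a model of $Y$ over a finite extension of $\Q_p$. Since the projective
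automorphism group of $Y$ is finite, $\psi^m$ is the Galois action of
$\sigma^m$ for some $m\ge1$. No root of $P$ is a root of unity. Therefore:
\begin{itemize}
\item[$(*)$] every class in $L\otimes\Z_\ell$ fixed by an open subgroup of the local
Galois group lies in the $\Z_\ell$-span of the Hodge classes.
\end{itemize}

\emph{Step 2: the period reduces away from the bad divisor.}
Let $D\subset\cS_\Q$ be the closed locus of periods that do not come from smooth
hypersurfaces, and let $\ol D$ be its closure in $\cS$. The period of $Y$ extends
to a point $x\in\cS(\ol\Z_p)$. Suppose that its reduction lies in $\ol D$. As $\ol D$
is flat, some $y\in\ol D(\ol\Z_p)$ has the same reduction. The generic point of $y$
has a short Hodge class, by \S\ref{ss:periods}. This class is an
endomorphism of the Kuga--Satake variety, so its $\ell$-adic realization is
fixed by an open subgroup of the Galois group. Since $\mathbb L_\ell$ is lisse, its
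fibers at the generic points of $x$ and $y$ are isometric, equivariantly for an open
subgroup.

By $(*)$, it follows for every $\ell\ne p$ that $\langle68\rangle\otimes\Z_\ell$
represents $2$ or $4$ in the quartic case, and that $B\otimes\Z_\ell$ represents
$2$ or $6$ in the cubic case. The second statement fails for $\ell=2$. The first fails
for $\ell=17$. It also fails for $\ell=7$, since $2$ and $4$ are squares modulo $7$
and $68$ is not. Thus $x$ does not meet $\ol D$.

\emph{Step 3: good reduction.}
Let $f$ be a regular function on $\cM$. By the Torelli theorem, it defines a
regular function on $\cS_\Q\smallsetminus D$. By Theorem~\ref{thm:model} and a
comparison of dimensions, $\cM'_{\F_p}$ dominates the irreducible divisor
$\cS_{\F_p}$. Since $f$ is regular on $\cM'$, it has no pole along this divisor.
By normality, $f$ is regular on $\cS\smallsetminus\ol D$, so
$f(Y)\in\ol\Z_p$. Hence $Y$ defines a $\ol\Z_p$-point of the affine coarse
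space. As $\cM$ is proper over its coarse space, $Y$ extends to a smooth
hypersurface $\mathcal Y$ over $\ol\Z_p$.

\emph{Step 4: descent.}
Because $\cM$ is separated, $\varphi$ extends to an isomorphism
$\mathcal Y\to\mathcal Y^\sigma$. So $\psi$ reduces to a semilinear automorphism of
the special fiber. By Lang's theorem for the projective linear group, we can
change coordinates so that this automorphism is the action of $\sigma$ on coordinates.
The special fiber is then defined over $\F_p$. By smooth proper base change,
Frobenius acts on its cohomology as $\gamma^{\pm1}$. Since $P$ is reciprocal, both
signs give the stated polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Both conclusions persist under finite extensions, so we may assume that $q=p$.
Let $S_p$ be the quartic over $\F_p$ obtained from $Y_0$. For odd $p$, let
$X_p$ be the cubic over $\F_p$ obtained from $Y_1$, and put
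$X_2=X_{\mathrm{AP}}$. Then $Z_{\AA_{X_p}}=Z_{S_p}$, by
Propositions~\ref{prop:poly} and~\ref{prop:reduction}.

By Lemma~\ref{lem:obstruction}, it remains to show that $\Alg(X_p)\cong B_\Q$.
For $p=2$ we did this in Section~\ref{sec:obstruction}. For odd $p$, the Hodge
conjecture for cubic fourfolds~\cite{zuc} gives $\Alg(Y_1)=B_\Q$. This space
embeds in $\Alg(X_p)$, which has dimension at most $2$ because no root of $P$
is a root of unity.
\end{proof}

\section{Special cubic fourfolds over \texorpdfstring{$\Q$}{Q}}\label{sec:lift}

An arbitrary lift of $X_p$ to $\Q$ need not be special. To find special lifts, we
show that $X_p$ has a determinantal hyperplane section over $\F_p$. The proof
adapts Mukai's argument for the uniqueness of rigid stable sheaves on a K3
surface.

\begin{prop}\label{prop:det}
In suitable coordinates over $\F_p$, the cubic $X_p$ has an equation
\begin{equation}\label{eq:det}
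\det M(x_0,\dots,x_4)+x_5\,g(x_0,\dots,x_5)=0,
\end{equation}
where $M$ is a $3\times3$ matrix of linear forms and $g$ is a quadratic form.
\end{prop}

\begin{proof}
Write $X$ for $X_p$ over $\ol\F_p$. For $\delta\in B$ of norm $4$, the lattice
$\langle h^2,\delta\rangle$ is a labelling of $Y_1$ of discriminant $12$. So for
every $p$, the cubic $X$ is a reduction of a member of the Hassett divisor
$\mathcal C_{12}$. This divisor is irreducible, and it is the closure of the locus of cubics
containing a cubic scroll \cite[\S3.2, \S4.1.2]{has}. By specialization, $X$ carries
an effective $2$-cycle $W$ with $h^2W=3$ and $W^2=7$.

Since $X$ contains no plane, $W$ is an integral surface. It does not lie in a
$\P^3$, as it would then have class $h^2$. It is therefore a surface of minimal
degree in a hyperplane $H$. By \cite{EH}, its ideal in $H$ is generated by the maximal minors of a
$2\times3$ matrix of linear forms. Adding a third row, we obtain a matrix $M$ whose
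determinant defines the threefold $X\cap H$. This threefold is integral because
$\mathrm{Pic}(X)=\Z h$. Define sheaves $\cF$ and $\cG$ by
\[
0\to\OO_H(-1)^3\xrightarrow{M}\OO_H^3\to\cF\to0,\qquad
0\to\cG\to\OO_X^3\to\cF\to0 .
\]
The sheaf $\cF$ is torsion-free of rank one on $X\cap H$. The twists $\cF(-j)$ have no
cohomology for $j=1,2,3$, and $H^*(\OO_X^3)\to H^*(\cF)$ is bijective. It follows
that $\cG\in\AA_X$, and that $\Ext^1_X(\cF,\OO_X)=H^3(\cF(-3))^\vee=0$.

The third section of $\cF$ generates a copy of $\OO_{X\cap H}$. The quotient is supported
on $W$, with multiplicity one. As $\cG$ has rank $3$ and first Chern class $-h$, we get
$\mathrm{ch}(\cG)=\lambda_1-(W-h^2)$. Then \eqref{eq:euler} gives
$\chi(\cG,\cG)=-2+4=2$.

Let $\cF'$ and $\cG'$ be the conjugates of $\cF$ and $\cG$ under Frobenius.
Frobenius acts trivially on $\Alg(X_p)$, since it has finite order there and $1$ is
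the only root of unity among its eigenvalues. Hence $\chi(\cG,\cG')=2$. Both objects are
sheaves, so Serre duality in $\AA_X$ gives
\[
\dim\Hom(\cG,\cG')+\dim\Hom(\cG',\cG)\ge2 .
\]
By the vanishing of $\Ext^1$ above, a nonzero map in either direction extends to a
nonzero endomorphism of $\OO_X^3$. This induces a map between $\cF$ and
$\cF'$ that is nonzero on global sections. These sheaves are torsion-free of rank one on
integral threefolds, and they have the same Hilbert polynomial. So the map is an isomorphism.

Consequently $H$ is defined over $\F_p$, and the
$\mathrm{GL}_3\times\mathrm{GL}_3$-orbit of $M$ is stable under Frobenius. By Lang's
theorem, this orbit has an $\F_p$-point. Taking $H=\{x_5=0\}$ and rescaling a row
gives \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Enlarge $\Sigma$ so that it contains all primes below $23$. By the Chinese remainder
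theorem, there is an equation \eqref{eq:det} over $\Z$ that reduces to $X_p$
for each $p\in\Sigma$. Likewise, there is a quartic equation that reduces to $S_p$ for
each $p\in\Sigma$. These equations define smooth hypersurfaces $X$ and $S$ over $\Q$
satisfying (a). A general complex cubic of the form \eqref{eq:det} contains a cubic
scroll. Since $\mathcal C_{12}$ is closed, every smooth cubic of this form lies in
$\mathcal C_{12}$, so $X$ is special. As $\Alg(X)$ embeds in $\Alg(X_2)\cong B_\Q$,
Lemma~\ref{lem:obstruction} gives (c).

For $p\in\Sigma$, part (b) follows from (a) and $|S_p(\F_p)|=p^2+2p-1>0$. For any
other good prime and $q=p^n$, we have $q\ge23$, and the point count over
$\F_q$ is within $22q$ of $q^2+1$. It is therefore positive. For $m\ge2$, the
inequality $q^{2m}-22q^m\ge q^2+22q$ gives the growth condition.
\end{proof}

\section{Point counts at almost all primes}\label{sec:global}

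We use the following results of Andr\'e~\cite[\S1.5, \S1.6]{and} on K3 surfaces and
cubic fourfolds over a number field. The Galois representation on $\ell$-adic
cohomology is semisimple, and the Tate and Mumford--Tate conjectures hold. The
motives of these varieties are of abelian type, so by \cite{del} all Hodge classes on their
products are absolute Hodge.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(a) Fix a prime $\ell$ and put $G=\Gal(\ol\Q/k)$. By Chebotarev's theorem and
semisimplicity, the $G$-modules $H^4_{\pr}(\ol X,\Q_\ell(2))$ and
$H^2(\ol S,\Q_\ell(1))$ are isomorphic. By the Tate conjecture, the transcendental part
of each is isomorphic to the quotient by the vectors with finite orbit. So
$T(X)\otimes\Q_\ell\cong T(S)\otimes\Q_\ell$. Under this isomorphism, the negative of
the intersection form of $X$ becomes $(ua,b)$, where $u$ is a self-adjoint
$G$-equivariant automorphism of $T(S)\otimes\Q_\ell$.

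We claim that $u$ is a scalar. By Zarhin~\cite{zar}, the self-adjoint Hodge endomorphisms of $T(S)$
form a totally real field $K$. By the Mumford--Tate conjecture,
$u\in K\otimes\Q_\ell$. The elements of $K$ are absolute Hodge, so $G$ acts on $K$,
compatibly with the $\ell$-adic and de Rham realizations. Thus
$u\in K^G\otimes\Q_\ell$. An element of $K^G$ has a $k$-rational de Rham realization, so
it acts on the line $H^0(S,\Omega^2_{S/k})$ by a scalar in $k$. This embeds
the totally real field $K^G$ in $k$. Hence $K^G=\Q$, which proves the claim.

Consider the rational algebraic Mukai lattices
\[
N_X=(A_2)_\Q\oplus\Alg(X)(-1),\qquad N_S=U_\Q\oplus\mathrm{NS}(S_\C)_\Q ,
\]
where $(-1)$ reverses the sign of the form. Both $N_X\oplus T(X)(-1)$ and
$N_S\oplus T(S)$ are isometric to $(U^4\oplus E_8(-1)^2)_\Q$. Over $\Q_\ell$ this space
is hyperbolic, so it is unchanged by scaling. By the claim and Witt cancellation,
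$N_X\otimes\Q_\ell$ is similar to $N_S\otimes\Q_\ell$, and is therefore isotropic. This
holds for every $\ell$. Also $\dim N_X=\dim N_S\ge3$, so $N_X$ is indefinite. By the
Hasse--Minkowski theorem, $N_X$ contains a nonzero isotropic vector. By
\cite[Proposition~33.1]{BLMNPS}, which completes \cite[Theorem~1.4]{huy}, this is
equivalent to $\AA_{X_\C}$ being the derived category of a twisted K3 surface.

(b) Take $S=Y_0$ and $X=Y_1$ from Proposition~\ref{prop:complex}, for any one
prime $p$. Then $\AA_X$ is absolutely nongeometric by Lemma~\ref{lem:obstruction}.
Choose a number field over which $X$, $S$ and their algebraic classes are defined. Enlarge it so that
the action of $E$ and the Hodge isomorphism $T(X)\cong T(S)$, which are absolute
Hodge, are also defined over it. Then $H^4_{\pr}(\ol X,\Q_\ell(2))$ and
$H^2(\ol S,\Q_\ell(1))$ are isomorphic Galois modules for every $\ell$. This gives the
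equality of zeta functions.

Since the Galois action commutes with $E$, the module $T(X)\otimes\ol\Q_\ell$ is a
sum of twenty characters. Each has infinite order, by the Tate conjecture. The elements
on which such a character takes a root of unity as its value form a closed subgroup of
infinite index, which has measure zero. By Chebotarev's theorem, for a density one set of
$\mathfrak p$, no Frobenius eigenvalue on $T(X)\otimes\Q_\ell$ is a root of unity. For
these primes $\Alg(X_{\mathfrak p})\cong B_\Q$, and Lemma~\ref{lem:obstruction} applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm:global}(a) concerns one K3 surface defined over the ground field. We do not
know whether an absolutely nongeometric K3 category of a cubic fourfold over
$\Q$ can have the zeta function of a K3 surface at every good prime if the surface
is allowed to depend on the prime.
\end{remark}

\end{document}
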